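\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\core}{\mathfrak{c}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[A core with interior points]{A strictly pseudoconvex domain whose core has interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a Kobayashi complete strictly pseudoconvex domain in $\C^n$ whose core has nonempty interior. This settles the questions of Harz, Shcherbina and Tomassini on the size of the core. We also prove that the analogous set defined by all bounded plurisubharmonic functions, continuous or not, is pluripolar in every strictly pseudoconvex domain of $\C^n$.
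\end{abstract}
\maketitle

Much of the function theory on a bounded domain in $\C^n$ rests on the presence of a bounded strictly plurisubharmonic function. An unbounded domain $\Omega$ may have no such function, even when its boundary is strictly pseudoconvex. The obstruction is the \emph{core} $\core(\Omega)$, introduced by Harz, Shcherbina and Tomassini \cite{HST0, HST1}. It consists of the points of $\Omega$ at which no smooth plurisubharmonic function on $\Omega$, bounded from above, is strictly plurisubharmonic.

The structure of the core is by now rather well understood. It is pseudoconcave \cite{HST1}. Poletsky and Shcherbina \cite{PS} and S{\l}odkowski \cite{Sl} decomposed it into pseudoconcave sets on which all the functions in question are constant. Harz \cite{Ha} showed that on a pseudoconvex domain it may depend on the smoothness required of these functions. Every entire curve in $\Omega$ lies in the core, but so do certain Wermer type sets \cite{HST2}. Using such sets, Gaussier and Shcherbina \cite{GS} found a Kobayashi hyperbolic domain with nonempty core. Shcherbina and Zhang \cite{SZ} then found a strictly pseudoconvex one which is Kobayashi and Bergman complete and has only constant bounded holomorphic functions.

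Much less is known about the size of the core. The cores in the known strictly pseudoconvex examples come from the poles of a plurisubharmonic function. Among the open questions in \cite{HST0} are the following two, for a strictly pseudoconvex domain $\Omega\subsetneq\C^n$ with smooth boundary. \emph{Is $\core(\Omega)$ always pluripolar? Can $\core(\Omega)$ have interior points?} The closest result that we know of is due to Gallagher, Harz and Herbort \cite{GHH}. They proved that the Bergman space of $\Omega$ is infinite dimensional, so that $\Omega$ cannot contain a Fatou--Bieberbach domain. This excludes the most obvious source of interior points.

In this paper we answer both questions.

\vspace{0.3cm}
\noindent
{\bf Main Theorem.} {\em For every $n\geq 2$ there are an unbounded strictly pseudoconvex domain $\B\subsetneq\C^n$ with real-analytic boundary and a closed connected set $\E\subset\B$ with nonempty interior such that:
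\begin{enumerate}
\item Every continuous plurisubharmonic function on $\B$ which is bounded from above is constant on $\E$.
\item The core $\core(\B)$ has nonempty interior. In particular, it is not pluripolar.
\item $\B$ is Kobayashi hyperbolic and complete.
\end{enumerate}}

\vspace{0.3cm}
Our second result shows that continuity is essential in (1). Without it, the expected pluripolarity holds, and one strictly pseudoconvex boundary point is enough.

\vspace{0.3cm}
\noindent
{\bf Pluripolarity Theorem.} {\em Let $X$ be a connected Stein manifold of dimension $n$ which carries a bounded plurisubharmonic function $\varphi$ with $(dd^c\varphi)^n\neq0$. For example, $X$ may be any pseudoconvex domain in $\C^n$ with a strictly pseudoconvex boundary point. Then there is a negative plurisubharmonic function $\psi\not\equiv-\infty$ on $X$ such that, whenever $\psi(p)>-\infty$:
\begin{enumerate}
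\item Bounded plurisubharmonic functions on $X$ separate $p$ from every other point.
\item The Kobayashi pseudometric of $X$ is positive on all nonzero vectors at $p$.
\end{enumerate}
In particular, all nonconstant entire curves in $X$ lie in the pluripolar set $\{\psi=-\infty\}$.}

\vspace{0.3cm}
The last assertion strengthens the statement on Fatou--Bieberbach domains quoted above. For instance, it excludes every holomorphic map $\C\times\Delta^{n-1}\to X$ of generic rank $n$, injective or not.

The construction of $\B$ starts from the idea of \cite{SZ}, which in turn builds on \cite{We, HST, GS}. A Wermer type set branched over a lattice satisfies a Liouville theorem but contains no large holomorphic discs, and its potential can be used to enclose it in a thin strictly pseudoconvex domain. We do this with infinitely many such sets, which pass through one point and are dense in an open set. The difficulty is that their closure has no potential, so it is not clear why it should have a strictly pseudoconvex neighborhood other than $\C^n$. To obtain one, we bend the region reserved for the future sets by a shear after each step, while the sets already chosen stay in place. Alternating shears of this kind are the classical push-out method, see \cite{St, Gl}. Hyperbolicity comes from Brody's reparametrization \cite{Br}. The Pluripolarity Theorem is deduced from the theory of Bedford and Taylor \cite{BT1, BT2}. It is similar in spirit to Yamaguchi's theorem \cite{Ya} on the parabolic fibers of an entire function.

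\section{A Wermer type set and its flattened copies}\label{s1}

We write $\zeta=(z_1,z_2,z')\in\C^n$, where $z'=(z_3,\dots,z_n)$. If $n=2$, all conditions on $z'$ are void. The symbol $\|\cdot\|$ denotes the maximum norm, and $D_r:=\{\|\zeta\|\leq r\}$. We put $\Delta_r:=\{t\in\C:|t|<r\}$ and $\Delta:=\Delta_1$.

By a \emph{potential} of a closed set $Z\subsetneq\C^n$ we mean a plurisubharmonic function on $\C^n$ which equals $-\infty$ on $Z$ and is finite and smooth outside $Z$. The class of sets having a potential is stable under automorphisms of $\C^n$ and under finite unions.

Enumerate $\mathbb{Z}+i\mathbb{Z}$ as $\{a_j\}$, as in \cite{SZ}. Let $\W\subset\C^2_{z,w}$ be the local Hausdorff limit, as $m\to\infty$, of the algebraic curves
$$w=\varepsilon_1\sqrt{z-a_1}+\dots+\varepsilon_m\sqrt{z-a_m}.$$
We use the following known facts.

\begin{theorem}\label{wermer}
For a suitable rapidly decreasing sequence of positive numbers $\varepsilon_j$, the following holds.
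\begin{enumerate}
\item $\W$ is closed and connected, and it has a potential $\phi$.
\item A continuous plurisubharmonic function on a neighborhood of $\W$ which is bounded from above is constant on $\W$.
\item There is $r_0>0$ such that $\|f'(0)\|\leq r_0$ for every holomorphic map $f:\Delta\to\C^2$ with image in $\W$.
\end{enumerate}
\end{theorem}

For (1) see \cite{HST} and \cite[Section 1]{SZ}. Statement (2) is \cite[Theorem 6.1]{SZ}. Statement (3), even for a neighborhood of $\W$, is Property $(\mathcal F)$ of \cite{GS}, restated in \cite[Section 2]{SZ}.

After a translation in $w$ we may assume that $0\in\W$. The set $\W$ projects onto $\C_z$. Since $\sum\varepsilon_j(1+|a_j|)^{1/2}<\infty$, there is a constant $c_0$ with $|w|\leq c_0(1+|z|)^{1/2}$ on $\W$. For $n\geq3$, a regularized maximum of $\phi(z_1,z_2)$ and $\log\sum_{j\geq3}|z_j|^2$ is a potential of $\W\times\{0\}\subset\C^n$.

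For $q\in\C^{n-1}$ with $\|q\|\leq1/8$ and for $0<\eta<1$, let $\W_{q,\eta}$ be the image of $\W\times\{0\}$ under the linear automorphism
$$(z_1,z_2,z')\mapsto\eta\,\big(z_1,\,(z_2,z')+z_1q\big).$$
This set contains $0$, projects onto the $z_1$-axis, and satisfies
\begin{equation}\label{flat}
\|(z_2,z')-z_1q\|\leq c_0\sqrt\eta\,(1+|z_1|)\quad\text{on }\W_{q,\eta}.
\end{equation}
Every holomorphic map $f:\Delta\to\W_{q,\eta}$ satisfies
\begin{equation}\label{small}
\|f'(0)\|\leq2\eta r_0.
\end{equation}
Finally, consider the sets
$$T:=\{|z_1|\leq2,\ \|(z_2,z')\|\leq1/2\},\qquad C_1:=\{|z_1|=\|\zeta\|\geq2\}.$$
It follows from \eqref{flat} that
\begin{equation}\label{TC}
\W_{q,\eta}\subset T\cup C_1\quad\text{if }c_0\sqrt\eta\leq1/12.
\end{equation}

\section{Sets without large holomorphic discs}\label{s2}

For a holomorphic map $f$ from a disc to $\C^n$ we put $f^\#:=\|f'\|/(1+\|f\|)$.

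\begin{definition}
A large disc is a holomorphic map $f:\Delta_{20}\to\C^n$ with $f^\#(0)=1$ and $f^\#\leq2$ everywhere. A set $Y\subset\C^n$ is narrow if there is no large disc $f$ with $f(\overline\Delta_{10})\subset Y$.
\end{definition}

\begin{lemma}\label{narrow}
Narrow sets have the following properties.
\begin{enumerate}
\item A closed narrow set has an open neighborhood with narrow closure.
\item If $Y$ and $Z$ are closed and narrow, and $Z$ has a potential, then $Y\cup Z$ is narrow.
\item The union of an increasing sequence of open narrow sets is narrow.
\item If $V$ is narrow, then $f^\#(0)\leq40$ for every holomorphic map $f:\Delta\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be closed and narrow. For a large disc $f$, the function $\log(1+\|f\|)$ is $2$-Lipschitz, so
\begin{equation}\label{lip}
e^{-40}\leq\frac{1+\|f(t)\|}{1+\|f(0)\|}\leq e^{40},\qquad t\in\Delta_{20}.
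\end{equation}
By Montel's theorem, the large discs with $\|f(0)\|\leq m$ form a compact family. Hence there are numbers $d_1\geq d_2\geq\dots>0$ such that none of these discs maps $\overline\Delta_{10}$ into $\{\operatorname{dist}(\cdot,Y)\leq d_m\}$. Choose a positive continuous function $d$ on $\C^n$ with $d(\zeta)\leq d_m$ whenever $m\leq e^{40}(1+\|\zeta\|)$. Put $V:=\{\operatorname{dist}(\cdot,Y)<d\}$.

Suppose that a large disc $f$ maps $\overline\Delta_{10}$ into $\overline V$. Take the integer $m$ with $\|f(0)\|<m\leq1+\|f(0)\|$. By \eqref{lip} we have $d\circ f\leq d_m$, which contradicts the choice of $d_m$.

(2) Let $f$ be a large disc with $f(\overline\Delta_{10})\subset Y\cup Z$. Since $Z$ is narrow, $f^{-1}(Z)\neq\Delta_{20}$. As $Z$ has a potential, $f^{-1}(Z)$ is then polar, and its complement is dense. Thus $f(\overline\Delta_{10})\subset Y$, a contradiction.

(3) This follows from the compactness of $f(\overline\Delta_{10})$.

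(4) After a dilation we may assume that $f$ maps a neighborhood of $\overline\Delta$ into $V$. Let $(1-|t|)f^\#(t)$ attain its maximum over $\overline\Delta$ at $t_0$. If this maximum were at least $40$, then $s\mapsto f(t_0+s/f^\#(t_0))$ would be a large disc in $V$.
\end{proof}

Put $i(k):=1$ for odd $k$ and $i(k):=2$ for even $k$. The shears of the next section will spread our sets along the walls
$$S_k:=\{|z_{i(k)}|=k+\tfrac12\}\cap D_{k+2},\qquad k\geq1.$$

\begin{lemma}\label{walls}
The set $S:=D_3\cup\bigcup_{k\geq1}S_k$ is closed and narrow.
\end{lemma}

\begin{proof}
The union is locally finite, so $S$ is closed. Let $f=(f_1,\dots,f_n)$ be a large disc with $f(\overline\Delta_{10})\subset S$. The set $f^{-1}(S_k)$ is nowhere dense unless $f_{i(k)}$ is a constant of modulus $k+\frac12$, and in that case $k+2\leq\|f(0)\|+3$. Therefore $\|f\|\leq\|f(0)\|+3$ on a dense subset of $\Delta_{10}$, and hence on all of $\Delta_{10}$. Cauchy's estimate gives $f^\#(0)\leq3/10$, a contradiction.
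\end{proof}

\section{Construction of the set $\E$ and of the domain $\B$}\label{s3}

For $k\geq1$ let
$$C_k:=\{|z_{i(k)}|=\|\zeta\|\geq k+1\},\qquad \Sigma_k:=\{|z_{i(k)}|\leq k+1\}.$$
Fix a dense sequence $\{q_l\}_{l\geq2}$ in $\{q\in\C^{n-1}:\|q\|\leq1/8\}$. Fix also a smooth convex function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,\infty)$ and $\chi(1)=1$.

By induction on $k\geq1$ we construct
\begin{itemize}
\item a polynomial automorphism $\Gamma_k$ of $\C^n$ which fixes $0$ and does not change $z'$,
\item a set $E_k=\E_2\cup\dots\cup\E_k$, where $\E_l=\Gamma_l(\W_{q_l,\eta_l})$ and $0<\eta_l\leq1/l$,
\item an open set $V_k\supset S\cup E_k$ with narrow closure, increasing with $k$,
\item a smooth strictly plurisubharmonic exhaustion function $\varphi_k$ of $\C^n$,
\end{itemize}
with the following properties:

\vspace{2mm}
(i) $\Gamma_k(C_1)\subset C_k$, and $\|\Gamma_k'\|/(1+\|\Gamma_k\|)$ is bounded on $T\cup C_1$.

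\vspace{1mm}
(ii) On $E_k$ one has $\|z'\|\leq\max(1,|z_j|)$ for $j=1$ and for $j=2$.

\vspace{1mm}
(iii) $\varphi_k<0$ on $\Gamma_k(T)\cup(E_k\cap D_k)$.

\vspace{1mm}
(iv) $\{\varphi_k\leq1\}\cap\Sigma_k\subset V_k\cap\{\|z'\|<k+2\}$.

\vspace{2mm}
The function $u_k:=\chi\circ\varphi_k$ is smooth and plurisubharmonic, and it is strictly plurisubharmonic where it is positive. Once $u_k$ is known, we choose $\lambda_k>0$ so that any function within distance $\lambda_k$ of $u_k$ in $\mathcal C^2(D_k)$ has positive definite Levi form on $D_k\cap\{u_k\geq1/k\}$. We then put $\delta_k:=2^{-k}\min(1,\lambda_1,\dots,\lambda_k)$ and require of the next step that
\begin{equation}\label{conv}
\|u_{k+1}-u_k\|_{\mathcal C^{k+1}(D_k)}<\delta_k.
\end{equation}

To start, let $\Gamma_1$ be the identity and $E_1:=\emptyset$. Let $V_1$ be an open neighborhood of $S$ with narrow closure, which exists by Lemmas \ref{narrow} and \ref{walls}. Choose $\varphi_1$ negative on the polydisc $T$ and greater than $2$ outside the larger polydisc $\{|z_1|<3,\ \|(z_2,z')\|<1\}$. Then (i)--(iv) hold.

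Assume that the objects with index $k$ have been constructed. We describe the next step for odd $k$. For even $k$ one exchanges $z_1$ and $z_2$.

\vspace{0.3cm}
\noindent
{\bf Step 1.} {\it The shear.}

\vspace{0.2cm}
Let $r:=k+\frac12$. For an integer $N\geq2$ put
$$\Psi(\zeta):=\big(z_1,\ z_2+(z_1/r)^N,\ z'\big),\qquad\tilde\varphi:=\varphi_k\circ\Psi^{-1}.$$
As $N\to\infty$, both $\Psi$ and $\Psi^{-1}$ tend to the identity uniformly on $D_{k+1/4}$. Hence for all large $N$ we have
\begin{equation}\label{close}
\|\Psi-\mathrm{id}\|\leq2^{-k-1}\ \text{on }D_k,\qquad\|\chi\circ\tilde\varphi-u_k\|_{\mathcal C^{k+1}(D_k)}<\delta_k/2,
\end{equation}
and $\tilde\varphi<0$ on the compact set $E_k\cap D_k$.

For large $N$ we also have $|z_1/r|^N\geq3|z_1|$ whenever $|z_1|\geq k+1$. On $C_k$ this gives
$$|z_2+(z_1/r)^N|\geq\tfrac23|z_1/r|^N\geq2\|\zeta\|.$$
It follows that $\Psi(C_k)\subset C_{k+1}$, and that
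\begin{equation}\label{der}
\|\Psi'(\zeta)\|\leq1+\frac{N|z_1/r|^N}{|z_1|}\leq2N\frac{\|\Psi(\zeta)\|}{\|\zeta\|},\qquad\zeta\in C_k.
\end{equation}

\vspace{0.2cm}
\noindent
{\bf Claim 1.} For all large $N$ one has $\{\tilde\varphi\leq1\}\cap\Sigma_{k+1}\subset V_k\cap\{\|z'\|<k+2\}$.

\begin{proof}
Denote the open set on the right by $G$. If the claim fails, then for infinitely many $N$ there is a point $\zeta_N$ of the compact set $\{\varphi_k\leq1\}$ whose image $\xi_N$ under the corresponding shear lies in $\Sigma_{k+1}\setminus G$. The points $\zeta_N$ and $\xi_N$ differ only in the second coordinate, which for $\xi_N$ has modulus at most $k+2$. So we may assume that $\zeta_N\to\zeta$ and $\xi_N\to\xi\notin G$.

Since $\xi_N-\zeta_N$ is bounded, the first coordinate of $\zeta$ satisfies $|z_1|\leq r$. Hence $\zeta\in G$ by (iv). If $|z_1|<r$, then $\xi=\zeta\in G$. If $|z_1|=r$, then $\xi$ satisfies $\|z'\|<k+2$ and lies in $S_k\subset V_k$, so again $\xi\in G$. This is a contradiction.
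\end{proof}

We fix an $N$ with all these properties and put $\Gamma_{k+1}:=\Psi\circ\Gamma_k$. Property (i) for $k+1$ follows from \eqref{der}, the chain rule and the compactness of $T$.

\vspace{0.3cm}
\noindent
{\bf Step 2.} {\it The new Wermer type set.}

\vspace{0.2cm}
Put $\E_{k+1}:=\Gamma_{k+1}(\W_{q_{k+1},\eta_{k+1}})$ and $E_{k+1}:=E_k\cup\E_{k+1}$. Note that the shear is not applied to $E_k$. We take $\eta_{k+1}\leq1/(k+1)$ so small that \eqref{TC} holds and that $f^\#(0)\leq1$ for every holomorphic map $f:\Delta\to\E_{k+1}$. The latter is possible by \eqref{small} and (i). In particular, $\E_{k+1}$ is narrow. By Lemma \ref{narrow}, the set $\overline{V_k}\cup\E_{k+1}$ has an open neighborhood $V_{k+1}$ with narrow closure.

By \eqref{TC} and (i),
$$\E_{k+1}\subset\Gamma_{k+1}(T)\cup\Psi(C_k).$$
On the first of these sets $\|z'\|\leq1/2$, and on the second $\|z'\|\leq|z_1|\leq|z_2|$. This proves (ii) for $k+1$. Moreover, $\Psi(C_k)$ does not meet $D_k$, and $\tilde\varphi<0$ on $\Gamma_{k+1}(T)$ by (iii). Together with Step 1 this yields
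\begin{equation}\label{neg}
\tilde\varphi<0\quad\text{on }\Gamma_{k+1}(T)\cup(E_{k+1}\cap D_k).
\end{equation}

\vspace{0.3cm}
\noindent
{\bf Step 3.} {\it The new function.}

\vspace{0.2cm}
Let $\Phi$ be a potential of $E_{k+1}$ which is negative on the compact set $D_{k+1}\cup\Gamma_{k+1}(T)$. Take a positive number $M>\max_{D_{k+1}}\tilde\varphi$. Let $\theta$ be a smooth convex nondecreasing function with $\theta(0)=0$ and $\theta=-M$ near $-\infty$. For $s>0$ define
$$\varphi_{k+1}:=\tilde\varphi+\theta(s\Phi).$$
The function $\theta(s\Phi)$ is smooth, plurisubharmonic, at least $-M$, and equal to $-M$ near $E_{k+1}$. Thus $\varphi_{k+1}$ is a smooth strictly plurisubharmonic exhaustion function, and it satisfies (iii). As $s\to0$, the function $\theta(s\Phi)$ tends to $0$ with all derivatives, uniformly on compact subsets of $\C^n\setminus E_{k+1}$.

To verify (iv), note that $\{\varphi_{k+1}\leq1\}\subset\{\tilde\varphi\leq M+1\}$. Consider the compact set
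$$Q:=\big(\{\tilde\varphi\leq M+1\}\cap\Sigma_{k+1}\big)\setminus\big(V_{k+1}\cap\{\|z'\|<k+3\}\big).$$
By Claim 1 we have $\tilde\varphi>1$ on $Q$. By (ii) and the inclusion $E_{k+1}\subset V_{k+1}$, the set $Q$ does not meet $E_{k+1}$. So $\varphi_{k+1}>1$ on $Q$ for small $s$, which is (iv).

To verify \eqref{conv}, observe that $\chi\circ\varphi_{k+1}$ and $\chi\circ\tilde\varphi$ both vanish on $D_{k+1}\cap\{\tilde\varphi<0\}$. The rest of $D_k$ is compact, and it is disjoint from $E_{k+1}$ by \eqref{neg}. Hence $\chi\circ\varphi_{k+1}\to\chi\circ\tilde\varphi$ in $\mathcal C^{k+1}(D_k)$ as $s\to0$. In view of \eqref{close}, a small $s$ gives \eqref{conv}. The induction is complete.

\vspace{0.3cm}
We now pass to the limit and set
$$\E:=\overline{\bigcup_{l\geq2}\E_l},\qquad V:=\bigcup_{k\geq1}V_k,\qquad u:=\lim_{k\to\infty}u_k.$$
The set $\E$ is unbounded and connected, because each $\E_l$ is unbounded, connected and contains $0$. The set $V$ is narrow by Lemma \ref{narrow}.

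\vspace{0.2cm}
\noindent
{\bf Claim 2.} The function $u$ is smooth, nonnegative and plurisubharmonic on $\C^n$. It vanishes on $\E$ and is strictly plurisubharmonic on $\{u>0\}$. Moreover, $\{u<1\}\subset V$ and $\{u<1\}\neq\C^n$.

\begin{proof}
The first assertion follows from \eqref{conv}. By (iii), $u_k=0$ on $E_k\cap D_k$, so $u=0$ on $\E$. If $u(\zeta)>0$, then $\zeta\in D_k\cap\{u_k\geq1/k\}$ for some $k$. Since $\sum_{j\geq k}\delta_j\leq\lambda_k$, the function $u$ is strictly plurisubharmonic at $\zeta$.

If $u(\zeta)<1$, then for large $k$ we have $\varphi_k(\zeta)<1$ and $\zeta\in\Sigma_k$, so $\zeta\in V_k$ by (iv). Finally, at the point $(0,1,0,\dots,0)\in D_1$ we have $u_1>2$, and therefore $u>1$.
\end{proof}

By Whitney's approximation theorem in the fine $\mathcal C^2$ topology \cite{Wh}, there is a real-analytic function $\hat u$ on $\C^n$ with $|\hat u-u|<1/4$ which is strictly plurisubharmonic at every point of $\{u\geq1/4\}$. Let $c\in(1/2,3/4)$ be a regular value of $\hat u$. We define $\B$ to be the component of $\{\hat u<c\}$ which contains $\E$. Then
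\begin{equation}\label{incl}
\E\subset\B\subset\{u<1\}\subset V,
\end{equation}
and $\partial\B\subset\{\hat u=c\}\subset\{u>1/4\}$. Hence $\B$ is an unbounded strictly pseudoconvex domain with nonempty real-analytic boundary.

\section{Interior points of the core}\label{s4}

\noindent
{\bf Claim 3.} The set $\E$ has nonempty interior.

\begin{proof}
By \eqref{close} and induction, $\Gamma_k(D_{1/2})\subset D_1$ for every $k$, and $\Gamma_k$ converges uniformly on $D_{1/2}$ to a map $\Gamma$. All the shears are tangent to the identity at $0$. So $\Gamma$ is biholomorphic near $0$.

Let $\zeta=(t,tq)$ with $0<|t|<1/2$ and $\|q\|<1/8$. Choose indices $l\to\infty$ with $q_l\to q$, and points $\zeta_l\in\W_{q_l,\eta_l}$ with first coordinate $t$. By \eqref{flat} we have $\zeta_l\to\zeta$. Therefore $\Gamma(\zeta)=\lim\Gamma_l(\zeta_l)\in\E$. The points $\zeta$ of this form fill an open set which accumulates at $0$, and the claim follows.
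\end{proof}

Let $v$ be a continuous plurisubharmonic function on $\B$ which is bounded from above. Each $\E_l$ is the image of $\W$ under a holomorphic embedding $\C^2\to\C^n$. Applying Theorem \ref{wermer}\,(2) to the pull-back of $v$, we see that $v$ is constant on $\E_l$. Since $0\in\E_l$, the constant is $v(0)$ for every $l$. By continuity, $v\equiv v(0)$ on $\E$.

In particular, the interior of $\E$ is contained in $\core(\B)$. This proves parts (1) and (2) of the Main Theorem.

\section{Kobayashi completeness}\label{s5}

Recall that the Kobayashi pseudometric $\kappa_X(p,\xi)$ is the infimum of the numbers $1/R$, $R>0$, for which there is a holomorphic map $f:\Delta\to X$ with $f(0)=p$ and $f'(0)=R\xi$. Its integrated form is the Kobayashi pseudodistance. As in \cite{SZ}, we use a criterion of Nikolov and Pflug \cite[Proposition 3.6]{NP}.

\begin{theorem}\label{np}
Let $\Omega\subset\C^n$ be a domain in which no Cauchy sequence for the Kobayashi pseudodistance tends to $\infty$. Suppose that each point of $\partial\Omega$ has a neighborhood $U$ for which $\Omega\cap U$ is Kobayashi complete. Then $\Omega$ is Kobayashi complete.
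\end{theorem}

From \eqref{incl} and Lemma \ref{narrow}\,(4) we get
$$\kappa_\B(\zeta,\xi)\geq\frac{\|\xi\|}{40\,(1+\|\zeta\|)}.$$
Hence $\B$ is Kobayashi hyperbolic, and $\log(1+\|\zeta\|)$ is Lipschitz with respect to the Kobayashi distance. So no Cauchy sequence tends to $\infty$.

By strict pseudoconvexity, each point of $\partial\B$ has a neighborhood $U$ such that $\B\cap U$ is biholomorphic to a bounded convex domain, and is therefore Kobayashi complete. Theorem \ref{np} now gives part (3), and the Main Theorem is proved.

\section{Pluripolarity of the bounded core}\label{s6}

In this section $X$ is a connected Stein manifold of dimension $n$, and $\mathrm{PSH}^b(X)$ is the set of bounded plurisubharmonic functions on $X$. For these functions the following substitute for the core is convenient.

\begin{definition}
The bounded core $\core_b(X)$ is the set of points $p\in X$ such that $u(p)=v(p)$ for any two functions $u,v\in\mathrm{PSH}^b(X)$ which coincide outside a compact set.
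\end{definition}

A small bump can be added to a function near any point where it is strictly plurisubharmonic, so $\core_b(X)\subset\core(X)$. The first part of the next lemma should be compared with the results of \cite{PS} for continuous functions.

\begin{lemma}\label{sep}
Every point $p\notin\core_b(X)$ has properties {\rm(1)} and {\rm(2)} of the Pluripolarity Theorem.
\end{lemma}

\begin{proof}
Embed $X$ as a closed submanifold of some $\C^m$ so that $p=0$. There are $u,v\in\mathrm{PSH}^b(X)$ with values in $[-1,0]$ and a number $A>0$ such that $u=v$ on $X\cap\{\|x\|\geq A\}$ and $3\delta:=v(0)-u(0)>0$.

(1) Let $q\neq0$ be a point of $X$. We may assume that $u(q)=u(0)$ and $v(q)=v(0)$, since otherwise there is nothing to prove. Then $\|q\|<A$. Choose a real linear function $\ell$ on $\C^m$ with $\ell(q)\neq0$ and $|\ell|<\delta$ on $\{\|x\|\leq2A\}$. Define $w:=\max(u,v+\ell-\delta)$ for $\|x\|<2A$, and $w:=u$ for $\|x\|>A$. The two definitions agree on the overlap, so $w\in\mathrm{PSH}^b(X)$. At $0$ and at $q$ the second entry of the maximum is the larger one. Hence $w(q)-w(0)=\ell(q)\neq0$.

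(2) Choose $a\in(0,A)$ such that $u<u(0)+\delta$ on $X\cap\{\|x\|\leq a\}$. For $\tau>1$ let $\omega(\tau)$ be the harmonic measure at $0$ of the slit $[1/\tau,1)$ in the unit disc. Since $\omega(\tau)\to1$ as $\tau\to\infty$, we can fix $\tau$ with
\begin{equation}\label{tau}
(v(0)-\delta)\,\omega(\tau)<v(0).
\end{equation}
Suppose that there are holomorphic maps $f:\Delta\to X$ with $f(0)=0$ and $\|f'(0)\|$ arbitrarily large. For such a map, define $r$ by $\max_{|t|=r}\|f\|=a$. Then $r\leq a/\|f'(0)\|$ is arbitrarily small. Put $r_1:=Ar/a$ and $r_2:=\tau r_1$. If $r$ is small enough, then $r_2<1$, and the three circles theorem gives
$$u\circ f\leq(u(0)+\delta)\frac{\log r_2}{\log r}\leq u(0)+2\delta=v(0)-\delta\quad\text{on }\overline\Delta_{r_2}.$$

By the Schwarz lemma, the closed set $F:=\{t\in\overline\Delta_{r_2}:\|f(t)\|\geq A\}$ meets every circle $\{|t|=s\}$ with $r_1\leq s\leq r_2$. By Beurling's projection theorem \cite[Chapter 3]{Ah}, the harmonic measure of $F$ at $0$ in $\Delta_{r_2}\setminus F$ is therefore at least $\omega(\tau)$. On $F$ we have $v\circ f=u\circ f\leq v(0)-\delta$. Thus $v(0)\leq(v(0)-\delta)\,\omega(\tau)$, contrary to \eqref{tau}.
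\end{proof}

We need the following results of Bedford and Taylor. See \cite{BT1} for (a)--(e), \cite{BT2} for (f), and \cite{Be} for the setting of Stein manifolds. Here $G\Subset X$ is a smoothly bounded strictly pseudoconvex domain, and all functions are bounded and plurisubharmonic.

\begin{enumerate}
\item[(a)] If $\liminf(u-v)\geq0$ at $\partial G$, then $\int_{\{u<v\}}(dd^cv)^n\leq\int_{\{u<v\}}(dd^cu)^n$. If, in addition, the last integral vanishes, then $u\geq v$ on $G$.
\item[(b)] The operator $(dd^c\,\cdot\,)^n$ is weakly continuous along uniformly bounded decreasing sequences.
\item[(c)] Given $u$ and a coordinate ball $U\Subset X$, there is $v\geq u$ with $v=u$ outside $U$ and $(dd^cv)^n=0$ on $U$.
\item[(d)] Let $E\Subset G$ be compact or open. Let $h_{E,G}$ be the upper regularization of the supremum of the plurisubharmonic functions on $G$ which are $\leq0$ on $G$ and $\leq-1$ on $E$. Then $h_{E,G}$ tends to $0$ at $\partial G$. It equals $-1$ on $E$ outside a pluripolar set, and on all of $E$ if $E$ is open. The measure $(dd^ch_{E,G})^n$ is supported in $\overline E$, and its mass is
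$$\capa(E,G):=\sup\Big\{\int_E(dd^cv)^n:\ v\in\mathrm{PSH}^b(G),\ -1\leq v\leq0\Big\}.$$
\item[(e)] A pluripolar set $E\Subset G$ has open neighborhoods of arbitrarily small capacity in $G$. A Borel set is pluripolar if all its compact subsets are.
\item[(f)] An arbitrary union of sets of the form $\{u<v\}$ differs from some countable subunion by a pluripolar set. This is the quasi-Lindel\"of property of the plurifine topology.
\end{enumerate}

\begin{theorem}\label{polar}
Suppose that $(dd^c\varphi)^n\neq0$ for some $\varphi\in\mathrm{PSH}^b(X)$. Then there is a negative plurisubharmonic function $\psi\not\equiv-\infty$ on $X$ with $\psi=-\infty$ on $\core_b(X)$.
\end{theorem}

\begin{proof}
Normalize $\varphi$ so that $-1\leq\varphi\leq0$. Choose a closed coordinate ball $B$ with $\mu:=\int_B(dd^c\varphi)^n>0$. Let $X_1\Subset X_2\Subset\cdots$ be connected smoothly bounded strictly pseudoconvex domains which exhaust $X$ and contain $B$.

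The key point is the following lower bound, which does not depend on $j$. If $E\Subset X_j$ is compact or open and $t>0$, then
\begin{equation}\label{key}
h_{E,X_j}\leq-t\ \text{on }B\quad\Longrightarrow\quad\capa(E,X_j)\geq t^n\mu.
\end{equation}
Indeed, for $0<s<t$ the set $\{h_{E,X_j}<s\varphi\}$ contains $B$. So (a) and (d) give $\capa(E,X_j)\geq s^n\mu$.

\vspace{0.2cm}
\noindent
{\bf Claim 4.} Every compact set $E\subset\core_b(X)$ is pluripolar.

\vspace{0.2cm}
Suppose that $E$ is not pluripolar, and take $j_0$ with $E\subset X_{j_0}$. By (d) and the maximum principle, $h_{E,X_{j_0}}$ is negative everywhere. Hence it is at most $-t$ on $B$, for some $t>0$. For $j\geq j_0$ the functions $h_{E,X_j}$ decrease to a function $h\in\mathrm{PSH}^b(X)$. Their Monge--Amp\`ere measures are supported in $E$, and by \eqref{key} they have mass at least $t^n\mu$. By (b), the measure $(dd^ch)^n$ is nonzero and is supported in $E$.

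Choose a coordinate ball $U\Subset X$ charged by this measure, and let $v$ be obtained from $h$ and $U$ by (c). Since $E\subset\core_b(X)$, we have $v=h$ on $E$. Thus $(dd^ch)^n$ puts no mass on $\{h<v\}$. Applying (a) on a domain $X_j\Supset U$, we get $v=h$. But $(dd^cv)^n$ vanishes on $U$ and $(dd^ch)^n$ does not. This contradiction proves Claim 4.

\vspace{0.2cm}
The complement of $\core_b(X)$ is a union of sets of the form $\{u<v\}$. By (f), there is a pluripolar Borel set $P$ such that $\core_b(X)\setminus P$ is a Borel set. By Claim 4 and (e), it follows that $\core_b(X)$ is pluripolar.

It remains to find a \emph{negative} function on all of $X$ with poles on this set. For $l\geq1$ use (e) to choose an open set $U_l\Subset X_{l+1}$ which contains $\core_b(X)\cap X_l$ and satisfies $\capa(U_l,X_{l+1})<l^{-n}\mu$. The capacity decreases when the ambient domain grows. So \eqref{key} shows that $\max_Bh_{U_l,X_j}>-1/l$ for every $j>l$. The decreasing limit $g_l:=\lim_{j\to\infty}h_{U_l,X_j}$ is plurisubharmonic on $X$, and
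$$-1\leq g_l\leq0,\qquad g_l=-1\ \text{on }U_l,\qquad\max_Bg_l\geq-1/l.$$

By Hartogs' lemma, every plurisubharmonic limit point of $\{g_l\}$ in $L^1_{\rm loc}(X)$ takes the value $0$ somewhere on $B$, and hence vanishes identically. Thus $g_l\to0$ in $L^1_{\rm loc}(X)$. Choose a subsequence with $\sum_\nu\|g_{l_\nu}\|_{L^1(B)}<\infty$. Then $\psi:=-1+\sum_\nu g_{l_\nu}$ has the required properties.
\end{proof}

Theorem \ref{polar} and Lemma \ref{sep} give statements (1) and (2) of the Pluripolarity Theorem. The assertion on entire curves follows from (1) and the classical Liouville theorem.

To justify the example in the statement, let $p$ be a strictly pseudoconvex boundary point of a pseudoconvex domain $\Omega\subset\C^n$. Add a small multiple of $\sum|z_j-p_j|^2$ to the real part of the Levi polynomial of a local strictly plurisubharmonic defining function. This gives a strictly plurisubharmonic function $g$ near $p$ with $g(p)=0$ and $g\leq-\gamma\|\zeta-p\|^2$ on $\overline\Omega$ near $p$, for some $\gamma>0$. For small $\delta>0$, the function $\max(g,-\delta)$ extends by $-\delta$ to a bounded plurisubharmonic function on $\Omega$ with nonzero Monge--Amp\`ere measure. The proof of the Pluripolarity Theorem is complete.

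\vspace{0.3cm}
\noindent
{\bf Remark 1.} The \emph{closure} of the union of all entire curves need not be pluripolar. Repeat Sections \ref{s3} and \ref{s4} with the line $\{w=0\}$ in place of $\W$, taking $V_k=\C^n$ and omitting everything that concerns narrowness. The result is a strictly pseudoconvex domain, different from $\C^n$, in which polynomially embedded complex lines through $0$ are dense in an open set.

\vspace{0.3cm}
Since the interior of $\E$ is not pluripolar, the two theorems together give the following statement.

\begin{corollary}
For the domain $\B$ of the Main Theorem:
\begin{enumerate}
\item $\core_b(\B)$ is pluripolar, while $\core(\B)$ has interior points.
\item Some bounded plurisubharmonic function on $\B$ is not a pointwise limit of continuous plurisubharmonic functions on $\B$ which are bounded from above.
\item Every bounded holomorphic function on $\B$ is constant.
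\end{enumerate}
\end{corollary}

\end{document}
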